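\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\Lk}{Lk}

\title[Closed subsets of a CAT(0) 2-complex]{Closed subsets of a CAT(0) 2-complex: a short proof of Ricks's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete, locally finite $\CAT(\kappa)$ $2$-complex whose faces have constant curvature $\kappa \le 0$.
Ricks proved that the path metric on a closed, rectifiably connected set $E \subset X$ with $H_1(E) = 0$ is complete and $\CAT(\kappa)$.
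We give a short proof, by lifting $E$ to the universal covers of its polyhedral neighborhoods.
\end{abstract}

\maketitle

In dimension two, an upper curvature bound passes from a polyhedral complex to its subcomplexes, because deleting cells cannot create a short circle in a link.
A closed subset can be far wilder than a subcomplex.
In this paper we show that the following theorem of Ricks \cite{ricks} about closed subsets nevertheless reduces quickly to the statement about subcomplexes.

\begin{thmA}[Theorem~\ref{main}]\label{A}
Fix $\kappa \le 0$ and a complete, locally finite $M_\kappa$-polyhedral $2$-complex $X$ which is $\CAT(\kappa)$.
Suppose $E \subset X$ is closed and rectifiably connected, and its singular homology group $H_1(E)$ vanishes.
Then the induced path metric on $E$ is complete and $\CAT(\kappa)$.
\end{thmA}

(Completeness of $X$ is used tacitly in the 2019 preprint of \cite{ricks} and is stated in the published version.
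It cannot be omitted: take $E = X = [0,1) \times [0,1]$, cut into a sequence of rectangles.)

The planar case is due to Bishop \cite{bishop} for Jordan domains and to Ricks \cite{planar} in general.
The proof in \cite{ricks} develops a homological substitute for the interior of a Jordan curve, extends geodesics across it, and reduces the computation of angles to \cite{planar}.
Lytchak and Stadler \cite{ls} later proved the theorem for all contractible two-dimensional $\CAT(\kappa)$ spaces, a generality we do not recover.
They also use interiors and geodesic extension, followed by a quantitative scheme for cutting Jordan curves into small ones, and by Reshetnyak's majorization and gluing theorems.

Our proof needs none of these tools, nor the planar case.
The fundamental group of $E$ is perfect, while that of any connected subcomplex $K \supset E$ is free.
So $E$ lifts to the universal cover of $K$, which is $\CAT(\kappa)$.
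As $K$ shrinks to $E$, distances between lifted points converge to path distances in $E$, and the $\CAT(\kappa)$ inequality survives in the limit.

The ingredients are familiar, and our contribution is their combination.
The inheritance of the link condition by subcomplexes is standard; see \cite{jy} for an application.
Freeness is a variant of the known collapsibility of finite $\CAT(0)$ $2$-complexes \cite[II.5.34]{bh}.
We prove it with descending links in the manner of Bestvina and Brady \cite{bb}, taking the distance from a point as Morse function, as do Adiprasito and Benedetti \cite{ab}.
Playing acyclicity against neighborhoods with free fundamental group is an old idea in $3$-manifold topology; compare \cite{mcmillan}.

After recalling some textbook facts, we prove that subcomplexes have free fundamental group (Theorem~\ref{free}).
We then approximate the path metric of $E$ by polyhedral ones (Lemma~\ref{limit}), and carry out the lifting in the last section.

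\section{Preliminaries}

Throughout, $\kappa$, $X$ and $E \ne \emptyset$ are as in Theorem~\ref{A}.
We write $d$ for the metric of $X$, and $Y$ for the set $E$ with its induced path metric $d_Y$.
Our reference for background is \cite{bh}.

Let $M_\kappa^2$ be the model plane of curvature $\kappa$.
By \cite[II.1.7]{bh}, a geodesic space is $\CAT(\kappa)$ if and only if, in each geodesic triangle, the distance from a vertex to a point of the opposite side is at most the corresponding distance in the comparison triangle in $M_\kappa^2$.
Such a space is also $\CAT(0)$.
Hence its Alexandrov angles are at most the Euclidean comparison angles, and its local geodesics are geodesics \cite[II.1.4]{bh}.

After subdividing, we may assume that $X$ is simplicial \cite[Chapter I.7]{bh}.
Its edges are local geodesics, hence geodesics.
Being a complete, locally compact length space, $X$ is proper by the Hopf--Rinow Theorem.
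In particular, a bounded set contains only finitely many vertices.

Let $K$ be any connected, locally finite $M_\kappa$-simplicial complex of dimension at most $2$.
Its metric $d_K$ is the infimum of the lengths of polygonal paths in $K$, and induces the usual topology.
The link $\Lk(v,K)$ of a vertex is a finite metric graph, with one edge for each triangle at $v$, whose length is the angle of that triangle at $v$.
Near $v$ the complex is the $\kappa$-cone over its link \cite[I.7.39]{bh}.
So the Alexandrov angle between two geodesics leaving $v$ is the smaller of $\pi$ and the distance between their directions in the link.
We use two standard theorems.

\begin{enumerate}
\item \emph{The link condition} \cite[II.5.2, II.5.6]{bh}.
The complex $K$ is locally $\CAT(\kappa)$ if and only if every embedded circle in every vertex link has length at least $2\pi$.
(This is stated in \cite{bh} for complexes with finitely many shapes of cells.
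Being local, it applies to locally finite ones.)
\item \emph{The Cartan--Hadamard Theorem} \cite[II.4.1]{bh}.
For $\kappa \le 0$, the universal cover of a complete, connected, locally $\CAT(\kappa)$ length space is $\CAT(\kappa)$ in the lifted length metric.
\end{enumerate}

\begin{lemma}\label{cover}
If $K$ is a connected subcomplex of $X$, then $(K,d_K)$ is a geodesic space whose universal cover is $\CAT(\kappa)$.
\end{lemma}

\begin{proof}
Since $K$ is closed in $X$ and $d_K \ge d$, closed $d_K$-balls are compact.
So $K$ is complete and geodesic.
Each $\Lk(v,K)$ is a subgraph of $\Lk(v,X)$, so $K$ inherits the link condition, and the Cartan--Hadamard Theorem applies.
\end{proof}

\section{The Freeness Theorem}

We will build a subcomplex one vertex at a time, in order of distance from a base point.
The next lemma says that each step cones off a forest.

\begin{lemma}\label{forest}
Let $o \ne v$ be vertices of $X$.
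Let $L$ be the graph formed by the edges $[a,b]$ such that $[v,a,b]$ is a triangle of $X$ and $d(o,a), d(o,b) \le d(o,v)$.
Then $L$ contains no cycle.
\end{lemma}

\begin{proof}
A cycle in $L$ would determine an embedded circle $C \subset \Lk(v,X)$.
Let $u \in \Lk(v,X)$ be the direction of the geodesic from $v$ to $o$.
For each vertex $a$ of the cycle, the inequality $d(o,a) \le d(o,v)$ forces the Euclidean comparison triangle for $o,v,a$ to have angle less than $\pi/2$ at $v$.
So the vertices of $C$ are at distance less than $\pi/2$ from $u$.
As the edges of $C$ are shorter than $\pi$, every point of $C$ is at distance less than $\pi$ from $u$.

Let $w$ be a point of $C$ farthest from $u$.
In a finite metric graph, the distance to $u$ changes at rate $\pm 1$ in each direction leaving $w$.
It must therefore decrease in both directions along $C$, so each of them begins a shortest path from $w$ to $u$.
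The union of these two distinct paths contains an embedded circle of length less than $2\pi$, contrary to the link condition.
\end{proof}

\begin{theorem}[``The Freeness Theorem'']\label{free}
Every connected subcomplex $K$ of $X$ has free fundamental group.
\end{theorem}

\begin{proof}
Fix a vertex $o$ of $K$.
Since $X$ is proper, we can list the vertices of $K$ as a finite or infinite sequence $o = v_0, v_1, \dotsc$ with $d(o,v_i)$ nondecreasing.
Let $A_i$ be the subcomplex of $K$ spanned by $v_0, \dotsc, v_i$.
For $i \ge 1$, it is obtained from $A_{i-1}$ by attaching the cone with apex $v_i$ over a finite, possibly empty, graph $L_i \subset A_{i-1}$.
By Lemma~\ref{forest}, $L_i$ is a forest.
Choose a root vertex in each of its components, and let $S_i$ consist of $v_i$ and the edges joining it to the roots.
Put $S_0 = \{o\}$.

If $a$ is a leaf of $L_i$ that is not a root, and $b$ is its neighbor, then $[v_i,a,b]$ is the only triangle of $A_i$ containing the edge $[v_i,a]$.
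Collapsing the triangle from this edge fixes $A_{i-1}$ and prunes $a$ from the forest being coned off.
Repeating until only the roots remain, we obtain a strong deformation retraction of $A_i$ onto $A_{i-1} \cup S_i$.

Let $\Gamma_i = S_0 \cup \dotsb \cup S_i$.
The set $S_i \cap A_{i-1}$ consists of vertices, so it lies in $\Gamma_{i-1}$.
By induction, then, $A_i$ strongly deformation retracts onto $\Gamma_i$.
Every loop or homotopy in $K$ lies in some $A_i$ by compactness.
Hence the inclusion of the graph $\Gamma = \bigcup_i \Gamma_i$ induces an isomorphism $\pi_1(\Gamma,o) \to \pi_1(K,o)$, and the first group is free.
\end{proof}

Here is our only use of the hypothesis $H_1(E) = 0$.

\begin{corollary}\label{null}
If a connected subcomplex $K$ of $X$ contains $E$, then every loop in $E$ is nullhomotopic in $K$.
\end{corollary}

\begin{proof}
The image $G$ of $\pi_1(E) \to \pi_1(K)$ is a subgroup of a free group, so it is free.
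The abelianization of $G$ is a quotient of the abelianization of $\pi_1(E)$, which is $H_1(E) = 0$.
Thus $G$ is trivial.
\end{proof}

\section{Approximating the path metric}

Put $X_0 = X$.
Obtain $X_{n+1}$ from $X_n$ by bisecting every edge, and cutting every triangle into four along the segments that join the midpoints of its sides.
Subdivision does not change the metric, so the preceding results apply to each $X_n$.
In $M_\kappa^2$, a segment joining the midpoints of two sides of a triangle is at most half as long as the third side, and the diameter of a triangle is the length of its longest side.
So each subdivision reduces the diameters of simplices by a factor of at least $2$.

\begin{definition}
Let $K_n$ be the union of the closed simplices of $X_n$ that meet $E$.
This is a connected subcomplex of $X_n$, and we write $d_n$ for its metric $d_{K_n}$.
\end{definition}

The sets $K_n$ are closed and decreasing.
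Moreover $\bigcap_n K_n = E$.
Indeed, if $x \in K_n$ then $d(x,E) \le 2^{-n} D$, where $D$ is the largest diameter of the finitely many simplices of $X$ containing $x$; and $E$ is closed.

Each point $x \in E$ has a ball $B_X(x,3\epsilon)$ contained in $K_n$.
A path of length less than $2\epsilon$ starting in $B_X(x,\epsilon)$ cannot leave $B_X(x,3\epsilon)$, so $d_n = d$ on $B_X(x,\epsilon)$.
Thus \emph{a path in $E$ has the same length for $d_n$ as for $d$}.
In particular, on $E$ we have
\[ d \le d_0 \le d_1 \le \dotsb \le d_Y. \]

\begin{lemma}\label{limit}
For all $x,y \in E$ we have $d_n(x,y) \to d_Y(x,y)$.
The space $Y$ is geodesic and complete.
\end{lemma}

\begin{proof}
Let $\ell = \lim_n d_n(x,y) \le d_Y(x,y)$, and let $\sigma_n \colon [0,1] \to K_n$ be a constant-speed $d_n$-geodesic from $x$ to $y$.
As maps into the proper space $X$, the $\sigma_n$ are $\ell$-Lipschitz.
By the Arzel\`a--Ascoli Theorem, a subsequence converges to an $\ell$-Lipschitz path $\sigma$ from $x$ to $y$, which lies in $\bigcap_n K_n = E$.
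Then $d_Y(x,y) \le \operatorname{length}(\sigma) \le \ell$.
So $\ell = d_Y(x,y)$, and $\sigma$ is a geodesic in $Y$.

A Cauchy sequence $(x_j)$ in $Y$ converges to some $x \in E$ with respect to $d$, and hence with respect to each $d_n$.
Therefore
\[ d_Y(x_j,x) = \lim_n \lim_k d_n(x_j,x_k) \le \sup_{k \ge j} d_Y(x_j,x_k), \]
and the right side tends to $0$ as $j \to \infty$.
\end{proof}

The complexes $K_n$ themselves need not be $\CAT(\kappa)$, which is why we will pass to their universal covers.

\begin{example}
Let $E$ be the Warsaw circle in the Euclidean plane.
It is compact and rectifiably connected, and $H_1(E) = 0$.
But for all large $n$ the finite complex $K_n$ separates the plane, so it is not simply connected.
\end{example}

\section{Curvature}

It remains to lift $E$ and take the limit.

\begin{theorem}\label{main}
Fix $\kappa \le 0$ and a complete, locally finite $M_\kappa$-polyhedral $2$-complex $X$ which is $\CAT(\kappa)$.
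Suppose $E \subset X$ is closed and rectifiably connected, and $H_1(E) = 0$.
Then the induced path metric on $E$ is complete and $\CAT(\kappa)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{limit}, only the comparison inequality is left to prove.
Let $(\widetilde K_n, \tilde d_n)$ be the universal cover of $(K_n,d_n)$; it is $\CAT(\kappa)$ by Lemma~\ref{cover}.
Fix $e \in E$ and a point $e_n \in \widetilde K_n$ above it.
Given $x \in E$, choose a path in $E$ from $e$ to $x$, lift it starting at $e_n$, and call the endpoint $x_n$.
By Corollary~\ref{null}, $x_n$ does not depend on the path.
Consequently, every path in $E$ from $x$ to $y$ lifts to a path of the same length from $x_n$ to $y_n$.
Since the covering map is $1$-Lipschitz, we get
\[ d_n(x,y) \le \tilde d_n(x_n,y_n) \le d_Y(x,y). \]
So by Lemma~\ref{limit},
\begin{equation}\label{conv}
\tilde d_n(x_n,y_n) \to d_Y(x,y) \qquad \text{for all } x,y \in E. \tag{$*$}
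\end{equation}

We finish with the usual argument that the $\CAT(\kappa)$ inequality passes to limits (compare \cite[II.3.9]{bh}).
Take a geodesic triangle in $Y$ with vertices $p,q,r$, and a point $m$ on the side from $q$ to $r$; we may assume $q \ne r$.
Let $m_n'$ divide the geodesic $[q_n,r_n]$ of $\widetilde K_n$ in the same ratio as $m$ divides that side.
By \eqref{conv}, the comparison triangles for $q_n, m_n, r_n$ flatten to a segment, and the points corresponding to $m_n$ and $m_n'$ have the same limit.
Since $\widetilde K_n$ is $\CAT(\kappa)$, it follows that $\tilde d_n(m_n,m_n') \to 0$.

Let $h$ be the distance in $M_\kappa^2$ between the points corresponding to $p$ and $m$ in the comparison triangle for $p,q,r$.
Define $h_n$ likewise for $p_n$ and $m_n'$ in the comparison triangle for $p_n,q_n,r_n$.
The side lengths converge by \eqref{conv}, so $h_n \to h$.
Hence
\[ d_Y(p,m) = \lim_n \tilde d_n(p_n,m_n) = \lim_n \tilde d_n(p_n,m_n') \le \lim_n h_n = h, \]
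which is the required inequality.
\end{proof}

\begin{rem}
A nontrivial free group maps onto $\mathbb{Z}$.
So Corollary~\ref{null}, and with it the theorem, holds under the weaker hypothesis $\operatorname{Hom}(H_1(E),\mathbb{Z}) = 0$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ab}
K.~Adiprasito and B.~Benedetti, \emph{Collapsibility of CAT(0) spaces}, Geom. Dedicata \textbf{206} (2020), 181--199; arXiv:1107.5789.

\bibitem{bb}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{bishop}
R.~L. Bishop, \emph{The intrinsic geometry of a Jordan domain}, arXiv:math/0512622.

\bibitem{bh}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, Berlin, 1999.

\bibitem{jy}
F.~Ji and S.~Ye, \emph{Intersections of subcomplexes in non-positively curved 2-dimensional complexes}, arXiv:1810.06774.

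\bibitem{ls}
A.~Lytchak and S.~Stadler, \emph{Curvature bounds of subsets in dimension two}, J. Differential Geom. \textbf{127} (2024), no.~3, 1245--1265; arXiv:2105.00726.

\bibitem{mcmillan}
D.~R. McMillan, Jr., \emph{Acyclicity in three-manifolds}, Bull. Amer. Math. Soc. \textbf{76} (1970), 942--964.

\bibitem{planar}
R.~Ricks, \emph{Planar subspaces are intrinsically CAT(0)}, arXiv:1001.2299.

\bibitem{ricks}
R.~Ricks, \emph{Closed subsets of a CAT(0) 2-complex are intrinsically CAT(0)}, Algebr. Geom. Topol. \textbf{21} (2021), no.~4, 1723--1744; arXiv:1909.00048.

\end{thebibliography}

\end{document}
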